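\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\occ}{\textnormal{\textsc{Occupancy}}}
\newcommand{\vac}{\textnormal{\textsc{Vacancy}}}
\newcommand{\rel}{\textnormal{\textsc{Relocation}}}
\newcommand{\rec}{\textnormal{\textsc{Reconfiguration}}}

\title{Reconfiguration of Sliding Particles Without Obstacles:\\
Lunar Lockout is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hardness proofs for particles that slide until they are blocked usually encode a computation in walls and obstacles.
We show that neither is needed.
Consider unit particles in the empty plane, where a particle may slide along its row or column only if another particle stops it.
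These are the rules of the puzzle Lunar Lockout, which was shown \NP-hard in 2001, and \PSPACE-complete in 2003 after the addition of immovable blocks.
We prove that the puzzle itself is \PSPACE-complete, as are the associated Occupancy, Vacancy, and Reconfiguration problems.
This holds even if no reachable configuration admits more than two moves, and it carries over to control by uniform signals.
Shortest solutions for $k$ particles can have length $2^{\Omega(k)}$.
\end{abstract}

\section{Introduction}

A robot that cannot measure distances has to rely on collisions to come to a halt.
This is the situation of small particles driven by an external field, and it is the rule behind many sliding puzzles.
In the \emph{full tilt model}, one signal makes all particles slide in the same direction until they are blocked~\cite{becker}.
In the model of \emph{Randolph's robots}, also known as Ricochet Robots, they slide one at a time~\cite{engels}.
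In both, it is \PSPACE-complete to decide whether a given particle can reach a given position~\cite{soda20,hartline,ricochet}.

The proofs build their machinery from fixed geometry, so it is natural to ask how much of that geometry can be taken away.
Fekete, Friemel, Reinhardt, and Scheffer~\cite{source} recently showed that the full tilt model stays \PSPACE-complete in environments without holes.
In their reduction, the instance is encoded in an elaborate outer boundary.
We consider the last step in this direction, in which the boundary disappears as well and particles can only be stopped by each other.

With individual control, this is the puzzle \emph{Lunar Lockout}, also sold as \emph{UFO} and \emph{Pete's Pike}.
Hock~\cite{hock} proved it \NP-hard in 2001.
Hartline and Libeskind-Hadas~\cite{hartline} proved \PSPACE-completeness for a generalization in which some pieces are immovable.
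This left the complexity of the puzzle itself open; see the survey and the book by Demaine and Hearn~\cite{survey,book}.

The difficulty is that moves come in pairs.
Whenever a particle can slide toward its intended stopper, the stopper can instead slide toward the particle.
A displaced stopper may then start to travel on its own, and two particles on a common closed track can leapfrog each other and stop at unintended places.
A reduction has to prevent this while reusing the same stoppers exponentially often.

\begin{table}[t]
\centering
\caption{Complexity of \rel{} for unit particles that slide until they are blocked.}
\label{tbl:summary}
\smallskip
\begin{tabular}{llll}
\hline
Control & Fixed geometry & Complexity & Reference\\
\hline\hline
Uniform (full tilt) & Polyomino with holes & \PSPACE-complete & \cite{soda20}\\
Uniform (full tilt) & Simple polyomino & \PSPACE-complete & \cite{source}\\
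Uniform (anchored) & None & \PSPACE-complete & \textbf{Cor.~\ref{cor:uniform}}\\
\hline
Individual & Immovable blocks & \PSPACE-complete & \cite{hartline}\\
Individual & None & \NP-hard & \cite{hock}\\
Individual & None & \PSPACE-complete & \textbf{Thm.~\ref{thm:main}}\\
\hline
\end{tabular}
\end{table}

\subsection*{Our contributions}

We prove that Lunar Lockout is \PSPACE-complete, and that the same holds for \occ, \vac, and labeled and unlabeled \rec{} under its rules (Theorem~\ref{thm:main}).
Table~\ref{tbl:summary} compares this with earlier results.

Our construction keeps the particles of every row and column contiguous, except in at most one line.
Consequently, there are never more than two legal moves.
As moves come in pairs, this number cannot be lowered.
Stoppers remain free to move, but pulling one out of its place either has to be undone at once or leads to a configuration without any legal move.

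The two moves point in opposite directions, so a direction suffices to choose between them.
Hardness therefore extends to a boundary-free model of uniform control (Corollary~\ref{cor:uniform}).
We also treat the variant in which unstopped particles may leave the board (Corollary~\ref{cor:escape}), and give instances with $k$ particles that require $2^{\Omega(k)}$ moves (Corollary~\ref{cor:long}).
In contrast, the four walls of an empty rectangle make \occ{} trivial under individual control (Observation~\ref{obs:walls}).

\subsection*{Related work}

For the full tilt model, \NP-hardness~\cite{becker} was followed by \PSPACE-completeness in general~\cite{soda20} and in simple environments~\cite{source}.
Hardness results for rectangles use dominoes in addition to unit particles~\cite{fulltilt}, or single steps in a restricted set of directions~\cite{caballero}.

Individually sliding pieces among fixed obstacles have been studied for Atomix~\cite{atomix} and Ricochet Robots~\cite{engels,hesterberg,ricochet}.
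For Lunar Lockout, the closest results are those of~\cite{hock,hartline}.
The bibliography of~\cite{gizmos} also lists a work entitled \emph{Generalized Pete's Pike is PSPACE-complete}.
We have not seen it and cannot say which generalization it treats; the recent account in~\cite{adenwalla} reports \PSPACE-completeness only for the version with fixed blocks.
Fixed blocks have been hard to eliminate in other puzzles too, as the recent result for Push-1 illustrates~\cite{push1}.

We reduce from motion planning through gadgets, a framework introduced in~\cite{gadgets}.
The 1-toggle, the locking 2-toggle, and the hardness theorem we start from are taken from Demaine, Hendrickson, and Lynch~\cite{dhl}.
Our locking 2-toggle consists of two opposed copies of one gadget together with 1-toggles, a pattern that also occurs in their work.
That reversibility turns hardness of reachability into hardness of reconfiguration was shown in~\cite{ani}.
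Our contribution is to realize such gadgets with nothing but movable particles.

\section{Preliminaries}

A \emph{configuration} is a finite set $C\subset\mathbb Z^2$ of \emph{occupied} nodes, each holding one particle, possibly with a label.
All other nodes are \emph{free}.
A \emph{line} is a row or a column.
A \emph{gap} is a pair of non-adjacent particles on a common line with no particle between them.
A \emph{move} selects a gap and slides one of its two particles until it is adjacent to the other.
Thus, a configuration with $g$ gaps admits exactly $2g$ moves.
It is \emph{frozen} if $g=0$.
No particle ever leaves the initial bounding box, so it does not matter whether we play in the plane or on a finite board.

Given a configuration, \occ{} and \vac{} ask whether a sequence of moves can make a given node occupied or free, respectively.
\rel{} asks whether a given particle can be brought to a given node.
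This is Lunar Lockout; padding the board puts the target at its center, as in the commercial puzzle.
\rec{} asks whether a second given configuration can be reached, with either all labels distinct (\emph{labeled}) or all labels equal (\emph{unlabeled}).
All of these problems are in \PSPACE{} by Savitch's theorem~\cite{savitch}, since the moves can be guessed one at a time.

Suppose that $C$ has exactly one gap.
We call the line containing it \emph{active}.
The $t$ particles on this line form two contiguous blocks; let $u$ and $v$ be the two outermost occupied nodes.
For $0\le i\le t$, let $C_i$ be the configuration in which $i$ of these particles are packed at the $u$-end of the segment $uv$ and the other $t-i$ at its $v$-end.
Their order and all other particles are as in $C$.
Then $C=C_i$ for some $0<i<t$.
We call $C_0$ and $C_t$ the two \emph{collapses} of $C$ and distinguish them by the direction in which particles travel.
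The configuration $C$ is \emph{tame} if each of $C_1,\dots,C_{t-1}$ has exactly one gap.
For $t=2$, this is automatic.

\begin{observation}\label{obs:tame}
If $C$ is tame, then both collapses are reachable from $C$, and every sequence of moves stays within $C_1,\dots,C_{t-1}$ until it reaches a collapse.
\end{observation}
\begin{proof}
For $0<i<t$, the only two moves in $C_i$ lead to $C_{i-1}$ and $C_{i+1}$.
\end{proof}

All configurations reachable in our construction are tame or frozen.
To account for all sequences of moves, it therefore suffices to follow both collapses at each step.

\section{Gadgets made of movable particles}

We use two gadgets, the \emph{toggle} and the \emph{gate}, and connect them by wires.
One additional particle, the \emph{runner}, travels along the wires.
Inside a gadget, the role of the runner may pass to another particle.

\subsection{Networks and their layout}

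The gadgets are shown in Figure~\ref{fig:gadgets}.
A toggle has particles at $(0,0)$ and $(6,2)$, and two more in row~$1$.
These are at $(5,1),(6,1)$ in state~$1$ and at $(0,1),(1,1)$ in state~$2$.
A gate has particles at $(0,0)$, $(6,2)$, and $(2,-4)$, and two more, called $a$ and $b$:
\[
\begin{array}{c|ccc}
 & \text{state }0 & \text{state }1 & \text{state }2\\\hline
a & (0,1) & (6,1) & (6,1)\\
b & (1,-4) & (1,-4) & (1,0)
\end{array}
\]
A gate may also become \emph{broken}, in which case it occupies $(6,0)$, $(6,1)$, $(6,2)$, $(1,-4)$, and $(2,-4)$.

\begin{figure}[t]
\small
\begin{verbatim}
           toggle, state 1      toggle, state 2
       2    . . . . . . o        . . . . . . o
       1    . . . . . o o        o o . . . . .
       0    o . . . . . .        o . . . . . .
            0 1 2 3 4 5 6        0 1 2 3 4 5 6

            gate, state 0        gate, state 1        gate, state 2
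       2    . . . . . . o        . . . . . . o        . . . . . . o
       1    a . . . . . .        . . . . . . a        . . . . . . a
       0    o . . . . . .        o . . . . . .        o b . . . . .
      -1    . . . . . . .        . . . . . . .        . . . . . . .
      -2    . . . . . . .        . . . . . . .        . . . . . . .
      -3    . . . . . . .        . . . . . . .        . . . . . . .
      -4    . b o . . . .        . b o . . . .        . . o . . . .
            0 1 2 3 4 5 6        0 1 2 3 4 5 6        0 1 2 3 4 5 6
\end{verbatim}
\caption{The two gadgets. Every letter is an ordinary, movable particle.}
\label{fig:gadgets}
\end{figure}

Each gadget has \emph{ports}.
A port consists of two directed lines, its \emph{entry} and its \emph{exit}, as listed in Table~\ref{tbl:ports}.
The \emph{left} and \emph{right neighbors} of a directed line are the adjacent parallel lines, as seen in its direction.
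The following facts can be read off the coordinates.
\begin{enumerate}
\item[(G1)] In each state, the gadget has no gap, every line contains at most two of its particles, and every entry contains at least one.
\item[(G2)] Exits, left neighbors of exits, and right neighbors of entries contain no particle of the gadget. No line is of two of these three kinds.
\end{enumerate}
A broken gate also has no gap and satisfies (G2).

\begin{table}[t]
\centering
\caption{The ports of the gadgets.}
\label{tbl:ports}
\smallskip
\begin{tabular}{lcllll}
\hline
Gadget & Port & Entry & Its right neighbor & Exit & Its left neighbor\\
\hline\hline
Toggle & $1$ & column $0$, down & column $-1$ & column $4$, up & column $3$\\
 & $2$ & column $6$, up & column $7$ & column $2$, down & column $3$\\
\hline
Gate & $\mu$ & column $6$, up & column $7$ & row $-3$, right & row $-2$\\
 & $\alpha$ & column $0$, down & column $-1$ & column $5$, up & column $4$\\
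 & $\beta$ & row $-4$, right & row $-5$ & row $-1$, left & row $-2$\\
\hline
\end{tabular}
\end{table}

A \emph{network} consists of gadgets in given states and of \emph{wires}, each leading from an exit to an entry.
Every exit and every entry belongs to at most one wire.

To lay out a network, we translate the $j$th gadget, along with its box $[-1,7]\times[-5,2]$, by $(10j,10j)$.
Then no line meets two boxes.
Let $Q$ be the bounding box of all these boxes.
We draw each wire as an axis-parallel path that only turns left.
It leaves $Q$ along its exit, runs counterclockwise around $Q$ for between two and five segments, and re-enters $Q$ along its entry.
The lines supporting the segments around $Q$ are \emph{private}: each is used for only one segment, and has distance at least~$5$ from $Q$ and from all parallel private lines.
Wires may cross.

Consider a wire whose segments lie on lines $\ell_0,\dots,\ell_r$ and have unit directions $e_0,\dots,e_r$.
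Here $\ell_0$ is the exit and $\ell_r$ is the entry.
For $1\le i\le r$, let $v_i=\ell_{i-1}\cap\ell_i$ be its $i$th \emph{bend}.
We place a particle, called a \emph{post}, at $v_i+e_{i-1}$.
A wire has no other particles.

As the wire turns left, this post lies on $\ell_{i-1}$ and on the right neighbor of $\ell_i$.
With (G2) and the spacing of private lines, we obtain two more facts.
\begin{enumerate}
\item[(W1)] Every post is alone in its row and in its column. The only lines through a gadget's box that contain posts are its wired exits and the right neighbors of its wired entries.
\item[(W2)] The left neighbor of every exit is empty. So are the first two lines to the left of every private line.
\end{enumerate}
In particular, gadgets and posts together have no gap.
A network of $m$ gadgets is laid out in polynomial time, with $O(m)$ particles in an $O(m)\times O(m)$ box.

\subsection{Movement along wires}

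\begin{lemma}\label{lem:wire}
Add a runner at bend $v_i$ of a wire that does not lead to a broken gate.
The resulting configuration is tame, with active line $\ell_i$.
Its collapse in direction $-e_i$ is frozen.
Its collapse in direction $e_i$ moves only the runner: to $v_{i+1}$ if $i<r$, and to the node in front of the first gadget particle on the entry if $i=r$.
\end{lemma}
\begin{proof}
On $\ell_{i-1}$, the runner is adjacent to the only other particle.
On $\ell_i$, it faces a single post if $i<r$, and a block of one or two gadget particles if $i=r$.
Hence there is exactly one gap, and the collapse in direction $e_i$ is as claimed.

Particles that slide in direction $-e_i$ land at $v_i+e_i$ and, if there are two, at $v_i+2e_i$.
The lines perpendicular to $\ell_i$ through these nodes are the first and second line to the left of $\ell_{i-1}$.
The second is needed only for $i=r$, when $\ell_{i-1}$ is private.
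By (W2), the landings create no gap.
Neither do the departures, since by (G1) and (W1) the perpendicular lines that these particles leave held at most two particles.
Thus, the configuration is tame and the collapse in direction $-e_i$ is frozen.
\end{proof}

After the forward collapse for $i=r$, we say that the runner has \emph{entered} the gadget.

\subsection{Movement through gadgets}

Suppose that the runner enters a gadget in state $s$ through port $p$.
The \emph{pass} $(p,s)\to(p',s')$ is completed when one particle stands on the exit of $p'$ and the others form state $s'$.
The particle on the exit is the new runner.

\begin{lemma}\label{lem:gadgets}
Let the runner enter a gadget with a pair $(p,s)$ from the following table.
\[
\begin{array}{lll}
\hline
\text{Gadget} & (p,s) & \text{Possible results }(p',s')\\
\hline\hline
\text{Toggle} & (1,1)\text{ or }(2,2) & (1,1),\ (2,2)\\
 & (1,2)\text{ or }(2,1) & \text{none}\\
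\hline
\text{Gate} & (\mu,0)\text{ or }(\alpha,1) & (\mu,0),\ (\alpha,1)\\
 & (\alpha,2) & (\alpha,2)\\
 & (\mu,1) & (\mu,1),\ (\beta,2),\ (\alpha,\text{broken})\\
 & (\beta,2) & (\mu,1),\ (\beta,2)\\
\hline
\end{array}
\]
Each listed pass can be completed, and every maximal sequence of collapses completes a listed pass or freezes before.
After a pass to an unwired exit, the configuration is frozen.
After a pass to a wired exit, one collapse takes the runner to the first bend of the wire, and the other freezes the configuration within one further move.
All configurations along the way are tame or frozen.
\end{lemma}
\begin{proof}
By (W1), exits are the only lines mentioned below that contain a particle from outside the gadget.
The toggle is symmetric under $(x,y)\mapsto(6-x,2-y)$, which exchanges its ports and its states, so we only consider entering it through port~$1$.

\begin{description}
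\item[Toggle, $(1,1)$.]
The runner stops at $(0,1)$.
Row~$1$ is active, with particles in columns $0,5,6$.
The other configuration relevant for tameness has them in columns $0,1,6$.
It has no further gap, as column~$1$ is otherwise empty.
Collapsing right yields columns $4,5,6$, which is the result $(1,1)$.
Collapsing left yields columns $0,1,2$, which is the result $(2,2)$.
\end{description}
In all remaining cases, every active line holds two particles.
\begin{description}
\item[Toggle, $(1,2)$.]
The runner stops at $(0,2)$, and row~$2$ is active.
Collapsing right puts a particle on $(5,2)$, alone in its column.
Collapsing left puts a particle on $(1,2)$, next to $(1,1)$.
Both configurations are frozen.

\item[Gate, $(\mu,0)$ or $(\alpha,1)$.]
The runner stops at $(6,1)$ or $(0,1)$, respectively.
Either way, row~$1$ is active with particles at both of these nodes, and $b$ is at $(1,-4)$.
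Collapsing right puts a particle on $(5,1)$, with result $(\alpha,1)$.
Collapsing left puts a particle on $(1,1)$ and activates column~$1$.
From there, collapsing down moves this particle to $(1,-3)$, with result $(\mu,0)$.
Collapsing up moves $b$ to $(1,0)$, next to $(0,0)$, which is frozen.

\item[Gate, $(\alpha,2)$.]
Row~$1$ is active as in the previous case, but $b$ is at $(1,0)$.
Collapsing right has result $(\alpha,2)$.
Collapsing left puts a particle on $(1,1)$, next to $b$, which is frozen.

\item[Gate, $(\beta,2)$.]
The runner stops at $(1,-4)$.
Column~$1$ is active, with particles at $(1,0)$ and $(1,-4)$.
Collapsing down puts a particle on $(1,-3)$, with result $(\mu,1)$.
Collapsing up puts a particle on $(1,-1)$, with result $(\beta,2)$.

\item[Gate, $(\mu,1)$.]
The runner is stopped by $a$ at $(6,0)$, and row~$0$ is active.
Collapsing right moves the particle from $(0,0)$ to $(5,0)$, with result $(\alpha,\text{broken})$.
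Collapsing left moves the runner to $(1,0)$.
The occupied nodes are then those at the start of the previous case, and the same two results follow.
\end{description}

After a pass, the line perpendicular to the exit through the runner has just collapsed, and the other particles have no gap among themselves.
So the configuration is frozen if the exit is unwired.
Otherwise, the only gap is between the runner and the first post of the wire, and the forward collapse takes the runner to the first bend.
The backward collapse pulls the post into the gadget as follows, up to the symmetry of the toggle.
\[
\begin{array}{llll}
\hline
\text{Exit} & \text{Runner} & \text{Post lands at} & \text{Rest of the perpendicular line}\\
\hline\hline
\text{Gate, }\mu & (1,-3) & (2,-3) & (2,-4)\\
\text{Gate, }\alpha & (5,1) & (5,2) & (6,2)\\
\text{Gate, }\alpha\text{, broken} & (5,0) & (5,1) & (6,1)\\
\text{Gate, }\beta & (1,-1) & (0,-1) & (0,0)\\
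\text{Toggle, }2 & (2,1) & (2,0) & (0,0)\\
\hline
\end{array}
\]
In the first four cases, the post is adjacent to the only other particle on its new line, so the configuration is frozen.
In the last case, row~$0$ is active.
Either move puts a particle on $(1,0)$, next to $(1,1)$, and leaves a single particle in the column it came from.
This is frozen as well.
\end{proof}

The same case analysis shows how labels move.
A pass that leaves through the port it entered is \emph{neutral}.
Apart from breaking a gate, the other passes form three pairs of \emph{opposite} passes: $(1,1)\leftrightarrow(2,2)$ in a toggle, and $(\mu,0)\leftrightarrow(\alpha,1)$ and $(\mu,1)\leftrightarrow(\beta,2)$ in a gate.

\begin{observation}\label{obs:labels}
A neutral pass changes neither the gadget nor the identity of the runner.
The passes between $\mu$ and $\alpha$ exchange the roles of the runner and $a$, and those between $\mu$ and $\beta$ exchange the roles of the runner and $b$.
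A pass through a toggle preserves the order of the three particles in row~$1$.
Hence opposite passes undo each other, including all labels.
\end{observation}

\section{Computational complexity without obstacles}

A \emph{locking 2-toggle} has two \emph{tunnels}, each leading from a \emph{tail} to a \emph{head}, and three states.
If it is \emph{idle}, an agent may traverse either tunnel from tail to head, which makes that tunnel \emph{engaged}.
If a tunnel is engaged, the only permitted traversal is back through that tunnel, which makes the locking 2-toggle idle again.
A \emph{system} consists of locking 2-toggles in given states and an assignment of all tunnel ends to \emph{rooms}.
Within a room, the agent moves freely.

\begin{theorem}[Demaine, Hendrickson, and Lynch~\cite{dhl}]\label{thm:dhl}
Given a system of locking 2-toggles, a start room, and a goal room, it is \PSPACE-complete to decide whether the agent can get from the start room to the goal room.
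\end{theorem}

\subsection{PSPACE-completeness of Lunar Lockout}

This subsection is devoted to our main result.

\begin{theorem}\label{thm:main}
Under the rules of Lunar Lockout, \rel, \occ, \vac, and labeled and unlabeled \rec{} are \PSPACE-complete.
They remain \PSPACE-hard for instances in which every reachable configuration admits at most two moves.
\end{theorem}

We translate a system of $n$ locking 2-toggles into a network of $O(n)$ gadgets, with the runner playing the agent.
The first step deals with the one unwanted pass in Lemma~\ref{lem:gadgets}, which breaks a gate.

\paragraph*{Connecting gates by rings and links}

A \emph{ring} is a cyclic sequence of one or more gates, with a wire from the $\mu$-exit of each gate to the $\mu$-entry of the next.
The runner is \emph{on} the ring if it is at a bend of one of these wires.
If no gate of the ring is in state~$2$, the runner can circle it by neutral passes.

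We call port $\alpha$ of a gate \emph{open} in states $1$ and $2$, and port $\beta$ \emph{open} in state~$2$.
Otherwise, these ports are \emph{closed}.
Unless it breaks the gate, a pass from $\mu$ to $p\in\{\alpha,\beta\}$ changes $p$ from closed to open.
The opposite pass closes $p$ again.
Neither affects the status of the other port.

A \emph{link} joins two such ports $p_1,p_2$ of different gates.
It consists of a toggle and four wires: for $i=1,2$, one from the exit of $p_i$ to the entry of toggle port $i$, and one from the exit of toggle port $i$ to the entry of $p_i$.
For $\{i,j\}=\{1,2\}$, the link \emph{points from $p_i$ to $p_j$} if $p_i$ is closed, $p_j$ is open, and the toggle is in state~$i$.

\begin{lemma}\label{lem:link}
Consider a link that points from $p_i$ to $p_j$.
\begin{enumerate}
\item[(a)] Suppose that the runner leaves a ring through $p_i$.
Until it is on a ring again, Lemma~\ref{lem:gadgets} applies whenever it enters a gadget.
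It can get back onto a ring in at most two ways.
It can always return through $p_i$, which restores all states.
It can \emph{cross} to the ring of $p_j$ if and only if $p_j$ is not the $\alpha$-port of a gate in state~$2$.
Afterwards, the link points from $p_j$ to $p_i$.
\item[(b)] If the runner leaves a ring through $p_j$ by breaking its gate, the configuration freezes before another pass is completed.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), both ports are open while the runner is inside the link.
The runner first enters the toggle with $(i,i)$.
Whenever it leaves the toggle through a port $h\in\{1,2\}$, the toggle is in state $h$, and the runner next enters a gate through $p_h$, with $(\alpha,1)$, $(\alpha,2)$, or $(\beta,2)$.
A neutral pass sends it back into the toggle with $(h,h)$.
The only other pass leads to $\mu$ and closes $p_h$, so that the link points away from $p_h$.
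This pass is available except for $(\alpha,2)$.
That exception does not occur at $p_i$, since leaving through a closed $\alpha$-port produces state~$1$.

In (b), the runner can only follow the wire into the toggle, which it enters with $(j,i)$.
No pass is possible from there.
\end{proof}

\paragraph*{Representing locking 2-toggles and rooms}

Each locking 2-toggle is represented by a \emph{core}, which is a ring of two gates $g$ and $h$.
The first tunnel has tail $\alpha_g$ and head $\beta_h$.
The second has tail $\alpha_h$ and head $\beta_g$.
We write $[s_g,s_h]$ for the states of the two gates.
The pair $[1,1]$ represents the idle state, $[0,2]$ an engaged first tunnel, and $[2,0]$ an engaged second tunnel.

Each room is represented by a ring with one gate for every tunnel end in that room.
A link joins the $\alpha$-port of this gate to the corresponding port of the core.
The gate starts in state~$0$ if that core port is open, and in state~$1$ otherwise.
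The toggle of the link is set so that the link points to its open end.
Every room ring also receives a \emph{marker}, which is a gate in state~$0$ whose $\alpha$-port is unwired.
All $\beta$-ports in room rings are unwired.

Finally, we add four more gates to the ring of the goal room and join their $\alpha$-ports in pairs by two links $F$ and $F'$, called \emph{flags}.
Each flag points from a gate in state~$0$ to a gate in state~$1$.
Let $C$ be the layout of this network, with the runner at some bend on the ring of the start room.

\begin{lemma}\label{lem:simulation}
Every configuration reachable from $C$ is tame or frozen.
The runner can get onto the ring of a room, with the cores representing given states, if and only if the agent can reach that room with the locking 2-toggles in these states.
\end{lemma}
\begin{proof}
We claim that the following holds whenever the runner is on a ring.
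\begin{itemize}
\item No gate is broken, and every link points from one of its ends to the other.
\item All gates of room rings are in state $0$ or $1$.
\item A core that holds the runner is in $[0,1]$ or $[1,0]$. Every other core is in $[1,1]$, $[0,2]$, or $[2,0]$.
\end{itemize}
This is true for $C$.
If it holds, the runner enters the next gate with $(\mu,0)$ or $(\mu,1)$, so Lemma~\ref{lem:gadgets} applies.
A neutral pass changes nothing, and a pass to an unwired exit freezes the configuration.
Breaking the gate requires state~$1$, so a link at its $\alpha$-port points toward that port, and the configuration freezes by Lemma~\ref{lem:link}(b).
Any other pass leaves the ring through the closed end of a link, and Lemma~\ref{lem:link}(a) applies.
Returning changes no state.
Crossing reverses the link, and a gate of a room ring only switches between states $0$ and~$1$.

It remains to consider cores.
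By Lemma~\ref{lem:link}(a), the runner can cross into a core exactly in the following four ways:
\[
[1,1]\xrightarrow{\ \alpha_g\ }[0,1]\xleftarrow{\ \beta_h\ }[0,2],
\qquad\qquad
[1,1]\xrightarrow{\ \alpha_h\ }[1,0]\xleftarrow{\ \beta_g\ }[2,0].
\]
Indeed, the only other open ports are $\alpha_h$ in $[0,2]$ and $\alpha_g$ in $[2,0]$, and these belong to gates in state~$2$.
From $[0,1]$, the runner can leave through $\alpha_g$, producing $[1,1]$, or through $\beta_h$, producing $[0,2]$.
It has no other way out without breaking a gate.
The case $[1,0]$ is symmetric.
This proves the claim.
In particular, Lemmas~\ref{lem:wire} and~\ref{lem:gadgets} cover every collapse that can occur, so Observation~\ref{obs:tame} yields the first assertion.

The four ways into a core are precisely the tunnel ends at which the agent may begin a traversal.
The runner can reach each of them from the corresponding room, because the gate at the other end of the link is then in state~$0$.
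Once inside, it can leave at either end of the same tunnel and cross to the room there.
Leaving where it came in restores all states, and leaving at the other end performs the traversal.
Crossing a flag changes neither the room nor any core.
The second assertion follows by induction.
\end{proof}

\paragraph*{Detecting the goal}

We can now read off the answer in each of the required ways.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in \PSPACE{} was noted in the preliminaries.
For hardness, we reduce from the problem in Theorem~\ref{thm:dhl}.
The configuration $C$ is computable in polynomial time.
By Lemma~\ref{lem:simulation}, every configuration reachable from it has at most one gap, and thus at most two moves.

Let $p$ and $q$ be the nodes $(0,1)$ and $(5,1)$ of the marker of the goal room.
Initially, $p$ is occupied and $q$ is free.
If the agent can reach the goal room, then the runner can perform the pass $(\mu,0)\to(\alpha,1)$ in this marker.
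This moves the particle from $p$ to $q$ and leaves $p$ free.
If the agent cannot reach the goal room, then the runner never gets onto its ring or into a flag.
The box of a gadget is unchanged until the runner is on a wire leading to that gadget.
Hence the marker, the flags, and the four gates of the flags never change.
This proves hardness of \occ{} for $q$, of \vac{} for $p$, and of \rel{} from $p$ to $q$.

For \rec, give all particles distinct labels.
Consider the following routine on the ring of the goal room: cross $F$, cross $F'$, and cross $F$ back, with neutral passes in between.
By Observation~\ref{obs:labels}, the particle that starts as the runner is stored as particle $a$ of the first gate of $F$.
It stays there until the last pass makes it the runner again.
So the routine preserves the identity of the runner, and its effect on the flags and their gates does not depend on that identity.
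Let $C'$ be obtained from $C$ by applying this effect and changing nothing else.
It is computable in polynomial time.

Suppose that the agent can reach the goal room.
Let the runner simulate such a walk, perform the routine, simulate the walk in reverse, and circle the start ring to its original bend.
The non-neutral passes of the reverse walk are opposite to those of the forward walk and occur in reverse order.
By Observation~\ref{obs:labels}, the result is $C'$, including all labels.
If the agent cannot reach the goal room, then $F'$ never changes, so not even the set of occupied nodes of $C'$ is reachable.
This proves both the labeled and the unlabeled case.
\end{proof}

\subsection{Uniform signals, escaping particles, and long solutions}

Full tilt moves are not defined without a boundary, as nothing stops the foremost particle of a line.
The rules of Lunar Lockout suggest letting that particle stay.
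An \emph{anchored tilt} in direction $d$ acts on all lines parallel to $d$ at once: in each, the particle that is foremost in direction $d$ keeps its position, and all others close up behind it.

\begin{corollary}\label{cor:uniform}
All problems of Theorem~\ref{thm:main} are \PSPACE-complete under anchored tilts.
\end{corollary}
\begin{proof}
Membership is as before.
Every anchored tilt is a sequence of moves, so no-instances of our reduction remain no-instances.
Every collapse is an anchored tilt, and our solutions to yes-instances consist of collapses.
\end{proof}

Alternatively, one may allow an unstopped particle to slide off the board and be lost.

\begin{corollary}\label{cor:escape}
\occ, \rel, and \rec{} remain \PSPACE-complete if a particle may also be removed by sliding it in a direction in which nothing stops it.
\end{corollary}
\begin{proof}
We first show that additional particles never hurt \occ.
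Let $A\subseteq B$ be configurations, and let a move turn $A$ into $A'$ by sliding the particle at $u$ toward the one at $v$.
In $B$, pack the particles between $u$ and $v$, followed by the one at $u$, against $v$.
This occupies the node next to $v$ and moves no particle of $A\setminus\{u\}$, so the result contains $A'$.
By induction, every node that can be occupied with removals can be occupied without them.

Thus, $q$ cannot be occupied in no-instances of our reduction, which settles \occ{} and \rel.
Removals cannot help \rec, since $C$ and $C'$ have the same number of particles.
\end{proof}

Because the reduction has linear size, it also gives an unconditional lower bound on the length of solutions.

\begin{corollary}\label{cor:long}
For every $n\ge1$, there is a solvable Lunar Lockout instance with $O(n)$ particles on an $O(n)\times O(n)$ board that requires at least $2^n-1$ moves.
\end{corollary}
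\begin{proof}
We encode the classical Chinese rings puzzle.
Take rooms $r_1,\dots,r_{n+1}$, $s_1,\dots,s_n$, and $m_1,\dots,m_n$, and write $s_0=r_1$.
For $1\le i\le n$, take two locking 2-toggles $A_i$ and $B_i$.
Their first tunnels lead from $r_i$ to $r_{i+1}$ and from $r_i$ to $s_i$, respectively.
Both second tunnels lead from $s_{i-1}$ to $m_i$.
Initially, $A_i$ is idle and the second tunnel of $B_i$ is engaged.
The start room is $r_1$ and the goal room is $s_n$.

While the agent is outside $m_i$, exactly one of the two tunnels into $m_i$ is engaged.
Set $x_i=0$ if it belongs to $B_i$, and $x_i=1$ otherwise.
The agent can flip $x_i$ exactly by an excursion from $s_{i-1}$ through $m_i$.
The first tunnels form a tree, and those on the path from $r_1$ to the agent are the engaged ones.
Hence $s_i$ is accessible, for $i\ge1$, exactly if $x_1=\dots=x_{i-1}=0$ and $x_i=1$.
So the agent may flip either $x_1$ or the bit after the first~$1$.
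These are the forward and backward steps of the reflected Gray code, which takes $2^n-1$ steps from $0^n$ to $0^{n-1}1$.
By the proof of Lemma~\ref{lem:simulation}, any solution of the resulting Lunar Lockout instance simulates at least this many traversals.
\end{proof}

\paragraph*{A note on walls}

One might expect Theorem~\ref{thm:main} to extend to Randolph's robots in an empty rectangle, where the boundary also stops particles.
For \occ, it does not.
The following leapfrogging argument may be folklore.

\begin{observation}\label{obs:walls}
Consider at least three individually sliding particles in a $w\times h$ rectangle with $w,h\ge3$ whose boundary stops particles.
Then every node can be occupied.
\end{observation}
\begin{proof}
The packing argument from Corollary~\ref{cor:escape} also applies to slides toward a wall, so we may assume that there are exactly three particles.
While one of them is below the top row, pack the top row to the left, slide a lower particle into column $w$, and slide the topmost particle of that column up.
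Then pack all three to the right.
Sending the rightmost one down, left, up, and right shifts this block one step to the left.
So for any $1<x<w$, we can place the block in columns $x-1,x,x+1$.

Keep one particle at $(x+1,h)$ and drop the other two down column $x$.
Sending the lower one left, up, right, and down raises this pair by one step.
This reaches all of column $x$.
Inner rows are symmetric, and corners can be occupied by a single particle.
\end{proof}

\section{Conclusions}

Sliding unit particles need no fixed geometry to perform arbitrary space-bounded computations, even if there is never more than one binary choice available.

Some questions remain.
Our instances with $k$ particles have both width and height $\Theta(k)$.
Is Lunar Lockout still \PSPACE-hard on boards of constant height?
For every fixed $k$, the puzzle can be solved in time polynomial in the board size by exploring all configurations.
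Is it fixed-parameter tractable in $k$?
With obstacles, this is unlikely~\cite{hesterberg}, but here every stopper counts toward the parameter.
Finally, Corollary~\ref{cor:uniform} lets the controller choose each signal, and it would be interesting to know what happens under a fixed periodic sequence of anchored tilts.

\paragraph*{AI Statement}

This paper was produced by an AI system. Its case analyses have not been verified by running a program.

\end{document}
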